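\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in, bottom=1in, left=1.1in, right=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hr}{H^\infty_{\mathrm{rad}}}

\title[Stable Keller-Segel blowup via the maximum principle]{Stable blowup for the three-dimensional Keller-Segel system via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Glogi\'c and Sch\"orkhuber that the explicit self-similar solution of the parabolic-elliptic Keller-Segel system on $\R^3$ is nonlinearly stable under radial perturbations. The reduced mass of this solution obeys a Riccati equation. For an arbitrary radial solution, the defect in that equation solves a linear homogeneous parabolic equation, and comparison with one explicit supersolution shows that the rescaled defect tends to zero. The proof needs no spectral theory, no linearized semigroup and no topological selection of the blowup time. It applies to smooth perturbations that are small only in $L^2$, and it gives convergence in every $H^k$ at an explicit rate.
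\end{abstract}

\maketitle

\section{Introduction}
\noindent This paper concerns the parabolic-elliptic Keller-Segel system
\begin{equation}\label{Eq:KS}
	\begin{cases}
		\partial_t u= \Delta u + \nabla \cdot (u \nabla v), \\
		\Delta v = u,
	\end{cases}
\end{equation}
for $u,v:[0,T)\times\R^d\to\R$, with prescribed $u(0,\cdot)=u_0$. It describes a diffusing density that attracts itself, and is a basic model of chemotaxis \cite{KS70,JL92}. If $u$ is a solution, then so is $\lambda^{-2}u(t/\lambda^2,x/\lambda)$ for each $\lambda>0$. This rescaling multiplies the conserved mass by $\lambda^{d-2}$, which makes the problem supercritical for $d\geq3$.

From now on $d=3$. Brenner, Constantin, Kadanoff, Schenkel and Venkataramani \cite{BCKSV99} found the self-similar blowup solution
\begin{equation}\label{Eq:uT}
	u_T(t,x):=\frac{1}{T-t}\,U\left(\frac{x}{\sqrt{T-t}}\right), \qquad U(x):=\frac{4(6+|x|^2)}{(2+|x|^2)^2},
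\end{equation}
and their numerical experiments indicated that it attracts all nearby radial solutions.

\subsection{The main result}
This was proved by Glogi\'c and Sch\"orkhuber \cite[Theorem 1.1]{GS24}. They consider radial Schwartz perturbations of $U$ that are small in $H^3(\R^3)$, and show that the solution blows up at the origin and converges to $U$ in $H^3(\R^3)$ after rescaling. Our purpose is to give an elementary proof of their theorem, which we obtain in the following slightly stronger form.

\begin{theorem}\label{Thm:Main}
There is an $\varepsilon>0$ with the following property. Let $\varphi_0$ be a radial function that belongs to $H^k(\R^3)$ for all $k$, for instance a radial Schwartz function, and suppose that
\[
	\|\varphi_0\|_{L^2(\R^3)}<\varepsilon .
\]
Then, for some $T\in(0,\infty)$, the system \eqref{Eq:KS} has a classical solution $u\in C^\infty([0,T)\times\R^3)$ with $u(0,\cdot)=U+\varphi_0$ and $u(t,0)\to\infty$ as $t\to T^-$. Moreover, the remainder $\varphi$ defined by
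\begin{equation}\label{Eq:Decomp}
	u(t,x)=\frac{1}{T-t}\left[U\left(\frac{x}{\sqrt{T-t}}\right)+\varphi\left(t,\frac{x}{\sqrt{T-t}}\right)\right]
\end{equation}
satisfies, for every $k\in\N_0$,
\begin{equation}\label{Eq:Rate}
	\|\varphi(t,\cdot)\|_{H^k(\R^3)}=O\big((T-t)^{1/16}\big) \quad\text{as } t\to T^-.
\end{equation}
\end{theorem}

\begin{remark}
Since $\|\varphi_0\|_{L^2}\leq\|\varphi_0\|_{H^3}$, the case $k=3$ contains \cite[Theorem 1.1]{GS24}. We have not tried to optimize the exponent $\frac1{16}$.
\end{remark}

\subsection{Related results}\label{Sec:Related}
The proof in \cite{GS24} linearizes around $U$ in similarity variables. It determines the unstable spectrum by a supersymmetric factorization and an integral criterion, builds a semigroup theory with smoothing estimates in intersection Sobolev spaces, and finds $T$ by a Lyapunov-Perron argument. Collot and Zhang \cite{CZ24} used modulation and weighted estimates to prove radial stability in $L^\infty$, and they remark that smallness in $L^p$ with $\frac32<p<3$ suffices as well. Li and Zhou \cite{LZ25} proved stability in $H^2$ without symmetry, with a non-explicit polynomial rate. Both works rest on the spectral analysis of the linearized operator, whose radial part they quote from \cite{GS24}. Finite-codimensional stability of other profiles is studied in \cite{CZ24,LSZ26}. Our argument is more specialized than these, since it depends on radial symmetry and on the formula for $U$.

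A second line of work uses comparison arguments. Guerra and Peletier \cite{GP04}, Giga, Mizoguchi and Senba \cite{GMS11}, and Chabi and Souplet \cite{CS26} prove that nonnegative radial solutions are asymptotically self-similar near the blowup point, under intersection number, type I or monotonicity hypotheses. These results do not give stability of $U$ under general small perturbations.

Closest to our method is the paper of Souplet and Winkler \cite{SW19}. Adapting an idea of Friedman and McLeod \cite{FM85}, they apply the maximum principle to $J=\partial_r\bar w+\kappa r\bar w^2$, where $\bar w$ is twice the reduced mass $w$ defined below. For small $\kappa>0$ they obtain $J\leq0$, and hence the bound $u\lesssim|x|^{-2}$ for radially decreasing solutions. Our key quantity $F$ equals $J/(2r)$ for $\kappa=\frac12$. The source term in their equation for $J$ carries the factor $1-2\kappa$, so our identity \eqref{Eq:F} is the endpoint case of their computation in \cite[Section 4]{SW19}. What we add is a two-sided estimate of $F$ that improves as the solution concentrates, and the deduction of stability from it.

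Estimates of this type are modeled on the pinching estimates of Hamilton \cite{Ham82} and Huisken \cite{Hui84} for geometric flows. We also note that the linearization of $F$ at the profile is, up to a factor $r$, the first order operator with which the unstable eigenvalue is factored out in \cite{GS24}. Passing to $F$ is thus a nonlinear version of that factorization.

\subsection{Outline of the proof of the main result}
In the variable $s=|x|^2/2$, the reduced mass of $u_T$ is $(T-t+s)^{-1}$. Whatever the value of $T$, this function solves $w_s+w^2=0$. The defect
\[
	F=w_s+w^2
\]
therefore measures the distance of a solution to the whole family \eqref{Eq:uT}, and it does not detect the instability caused by shifting the blowup time. In Section \ref{Sec:Equation} we show that $F$ solves a linear homogeneous parabolic equation. In Section \ref{Sec:Setup} we introduce the scale $m=1/w(t,0)$ and a scale invariant size $\eta$ of $F$.

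The core of the proof is Section \ref{Sec:Pointwise}. An ODE argument shows that $w$ is close to $(m+s)^{-1}$ when $\eta$ is small. As long as this is so, $m^{-7/16}(m+s)^{-3/2}$ is a supersolution of the equation for $F$, as one sees by completing a square. This yields $\eta\lesssim m^{1/16}$, and with it finite time blowup and uniform convergence to $U$. In Section \ref{Sec:Upgrade}, one $L^2$ estimate and parabolic smoothing give convergence in $H^k$. The standard local theory is proved in Appendix \ref{Sec:App}. No result from the papers discussed above is used.

\subsection{Notation and conventions}
All functions are real-valued, and Lebesgue and Sobolev norms are taken on $\R^3$. We let $\Hr$ be the set of radial functions in $\bigcap_kH^k$. The field $\nabla v$ in \eqref{Eq:KS} is $\nabla\Delta^{-1}u:=\frac{x}{4\pi|x|^3}\ast u$. We write $r=|x|$ and $s=r^2/2$, and regard smooth radial functions also as smooth functions of $s\in[0,\infty)$, with $\partial_s=r^{-1}\partial_r$. The subscripts $t,r,s$ denote derivatives. For $m>0$ we put
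\[
	U_m(x):=m^{-1}U(x/\sqrt m),
\]
so that $u_T(t,\cdot)=U_{T-t}\in\Hr$. We write $a\lesssim b$ if $a\leq Cb$ with a constant $C$, and $a\simeq b$ if also $b\lesssim a$. In estimates involving powers of $T-t$, the constant may depend on the solution, but not on $t$.

\section{Equation for the Riccati defect}\label{Sec:Equation}
\noindent As in \cite{BCKSV99,GS24}, we associate to $u\in\Hr$ its reduced mass
\begin{equation}\label{Def:w}
	w:=\frac1{2r^3}\int_0^ru(\rho)\rho^2\,d\rho=\frac12\int_0^1u(\theta x)\theta^2\,d\theta ,
\end{equation}
which we always view as a function of $s$. Differentiation and the divergence theorem give
\begin{equation}\label{Eq:uw}
	u=6w+4sw_s,\qquad \nabla\Delta^{-1}u=2wx .
\end{equation}
In particular, one may take $v=2\int_0^sw$ in \eqref{Eq:KS}. The \emph{Riccati defect} of $u$ is
\[
	F:=w_s+w^2 .
\]
The reduced mass of $U_m$ is $(m+s)^{-1}$, so its defect vanishes.

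\begin{lemma}\label{Lem:Identity}
For a smooth radial solution of \eqref{Eq:KS} we have, for $s\geq0$,
\begin{equation}\label{Eq:w}
	w_t=w^2+5F+2sF_s
\end{equation}
and
\begin{equation}\label{Eq:F}
	PF=0,\quad\text{where}\quad P:=\partial_t-2s\partial_s^2-(7+4sw)\partial_s-12w .
\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{Eq:KS} over the ball of radius $r$ gives $2r^3w_t=r^2(u_r+2rwu)$. By \eqref{Eq:uw},
\[
	w_t=\tfrac12u_s+wu=2sw_{ss}+5w_s+4sww_s+6w^2 ,
\]
which is \eqref{Eq:w}. Since $(\partial_s+2w)w^2=2wF$, it follows that
\[
	F_t=(\partial_s+2w)w_t=2wF+(\partial_s+2w)(5F+2sF_s)=2sF_{ss}+(7+4sw)F_s+12wF. \qedhere
\]
\end{proof}

\section{Functional setup}\label{Sec:Setup}
\noindent We need two preliminary facts. The first is local well-posedness, whose routine proof is given in Appendix \ref{Sec:App}.

\begin{lemma}\label{Lem:Local}
For $u_0\in\Hr$, the system \eqref{Eq:KS} has a unique maximal solution $u$ with $u(0)=u_0$ and $u\in C^\infty([0,T),H^k)$ for all $k$. It is radial and has the following properties.
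\begin{enumerate}
\item[(i)] If $T<\infty$, then $u$ is unbounded on $[0,T)\times\R^3$.
\item[(ii)] There are constants $t_*\in(0,\frac12]$ and $C_k>0$, independent of $u_0$, such that $\|u_0-U\|_{L^2}\leq1$ implies $T>t_*$ and
\[
	\|u(t_*)-U_{1-t_*}\|_{H^k}\leq C_k\|u_0-U\|_{L^2}\quad\text{for all }k\in\N_0 .
\]
\end{enumerate}
\end{lemma}

The second concerns the size of the defect. For $u\in\Hr$ with $u|_{x=0}>0$ we set
\begin{equation}\label{Def:eta}
	m:=\frac{1}{w|_{s=0}}=\frac{6}{u|_{x=0}},\qquad \eta:=\sup_{s\geq0}\,m^{1/2}(m+s)^{3/2}|F(s)| .
\end{equation}
Replacing $u$ by $\lambda^{-2}u(\cdot/\lambda)$ multiplies $m$ by $\lambda^2$ and leaves $\eta$ unchanged.

\begin{lemma}\label{Lem:Cont}
For all $u\in\Hr$ and $s\geq0$,
\begin{equation}\label{Eq:Decay}
	(1+s)^{3/4}|w(s)|+(1+s)^{3/2}|w_s(s)|\lesssim\|u\|_{H^4}.
\end{equation}
Consequently, on $\{u\in\Hr: u|_{x=0}>0\}$ the quantities $m$ and $\eta$ are finite and continuous with respect to the $H^4$ norm.
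\end{lemma}

\begin{proof}
For $r\leq1$ we use the second formula in \eqref{Def:w}, the bound $|w_s|=|w_r|/r\leq\sup|w_{rr}|$, and the embedding $H^4\hookrightarrow W^{2,\infty}$. For $r\geq1$, Cauchy-Schwarz gives $|w|\lesssim r^{-3/2}\|u\|_{L^2}$ as well as the Strauss inequality
\[
	r^2u(r)^2\leq2\int_r^\infty|u(\rho)u_r(\rho)|\rho^2\,d\rho\lesssim\|u\|_{H^1}^2 .
\]
Hence $|w_s|=|u-6w|/(4s)\lesssim r^{-3}\|u\|_{H^1}$, and \eqref{Eq:Decay} follows. As $w$ is linear in $u$, the function $(1+s)^{3/2}(w_s+w^2)$ depends continuously on $u$ in the supremum norm. So does the bounded function $(m+s)/(1+s)$, and this proves the last assertion.
\end{proof}

\section{Pointwise estimates}\label{Sec:Pointwise}
\noindent The goal of this section is the following explicit criterion for blowup with profile $U$. Along a solution, we write $m(t)$ and $\eta(t)$ for the quantities \eqref{Def:eta} of $u(t)$.

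\begin{theorem}\label{Thm:Pointwise}
Let $u$ be a maximal solution as in Lemma \ref{Lem:Local}, with $u_0|_{x=0}>0$ and $\eta(0)<10^{-4}$. Then $T<\infty$ and
\begin{equation}\label{Eq:Linfty}
	\|u(t)-U_{T-t}\|_{L^\infty}\lesssim(T-t)^{-15/16}\quad\text{for all }t\in[0,T).
\end{equation}
\end{theorem}

\subsection{The defect controls the profile}
We begin with an estimate at a fixed time.

\begin{lemma}\label{Lem:Riccati}
Let $u\in\Hr$ with $u|_{x=0}>0$ and $\eta\leq1$. Then
\[
	\sup_{s\geq0}\Big|w(s)-\frac1{m+s}\Big|\leq\frac{8\eta}{m}\qquad\text{and}\qquad\|u-U_m\|_{L^\infty}\lesssim\frac\eta m .
\]
\end{lemma}

\begin{proof}
By scaling we may assume $m=1$. Put $W:=(1+s)^{-1}$ and $\psi:=w-W$. Then
\begin{equation}\label{Eq:psi}
	\psi_s=F-(w+W)\psi,\qquad\psi(0)=0,\qquad|F|\leq\eta W^{3/2}.
\end{equation}
If $\eta=0$ then $\psi=0$, so let $\eta>0$. We have $w_s\leq F\leq\eta W^{3/2}$, and $w$ vanishes at infinity by \eqref{Eq:Decay}. Integration over $[s,\infty)$ therefore gives
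\begin{equation}\label{Eq:Tail}
	w\geq-2\eta W^{1/2}.
\end{equation}
We claim that $|\psi|<8\eta W^{1/2}$ on $[0,\infty)$. Otherwise there is a first point at which equality holds. At this point $|\psi|_s\geq(8\eta W^{1/2})_s=-\frac12W|\psi|$, whereas \eqref{Eq:psi} gives
\[
	|\psi|_s\leq\big(\tfrac18W-w-W\big)|\psi| .
\]
Thus $w\leq-\frac38W$ there, and in particular $|\psi|=W-w$. But then \eqref{Eq:Tail} reads $w\geq-\frac14(W-w)$, that is, $w\geq-\frac13W$. This contradiction proves the claim, and with it the first estimate. For the second, we use \eqref{Eq:uw}, \eqref{Eq:psi}, the claim and $sW\leq1$ to get
\[
	|u-U|=\big|6\psi+4s(F-2W\psi-\psi^2)\big|\leq48\eta+4(\eta+16\eta+64\eta^2)\lesssim\eta. \qedhere
\]
\end{proof}

\subsection{Decay of the defect}
The next statement is the main step of the paper.

\begin{proposition}\label{Prop:Pinching}
Let $u$ be as in Lemma \ref{Lem:Local} and let $t_1\in[0,T)$. Suppose that $u(t,0)>0$ and $\eta(t)\leq10^{-4}$ on $[0,t_1]$. Then, on this interval,
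\begin{equation}\label{Eq:Pinching}
	|m'(t)+1|\leq5\eta(t)\qquad\text{and}\qquad\eta(t)\leq\eta(0)\left(\frac{m(t)}{m(0)}\right)^{1/16}.
\end{equation}
\end{proposition}

\begin{proof}
Evaluating \eqref{Eq:w} at $s=0$ gives $m'=-1-5m^2F(t,0)$, which implies the first estimate. For the second, let
\[
	B:=m^{-7/16}(m+s)^{-3/2},\qquad z:=\frac m{m+s}\in(0,1].
\]
Then
\[
	\frac{mB_t}B=-m'\Big(\frac7{16}+\frac32z\Big),\quad\frac{mB_s}B=-\frac32z,\quad\frac{sB_s}B=-\frac32(1-z),\quad\frac{msB_{ss}}B=\frac{15}4z(1-z),
\]
and hence
\[
	\frac{m\,PB}{B}=-m'\Big(\frac7{16}+\frac32z\Big)+3z+\frac{15}2z^2-6(1+z)\,mw .
\]
We know that $|m'+1|\leq5\eta$, and Lemma \ref{Lem:Riccati} gives $|mw-z|\leq8\eta$. Replacing $m'$ by $-1$ and $mw$ by $z$ thus changes the right-hand side by at most $10\eta+96\eta$. Therefore
\begin{equation}\label{Eq:Super}
	\frac{m\,PB}B\geq\frac7{16}-\frac32z+\frac32z^2-106\eta=\frac32\Big(z-\frac12\Big)^2+\frac1{16}-106\eta>0 .
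\end{equation}

With $A:=\eta(0)m(0)^{-1/16}$, the second estimate in \eqref{Eq:Pinching} says exactly that $|F|\leq AB$. This holds at $t=0$, and the maximum principle propagates it, as follows. By \eqref{Eq:Decay}, $w$ and $F$ are bounded on $[0,t_1]\times[0,\infty)$. Fix $K>7+16\sup|w|$, and for $\delta>0$ set
\[
	Z:=AB\pm F+\delta e^{Kt}(1+s).
\]
Then $PZ>0$ by \eqref{Eq:F}, \eqref{Eq:Super} and the choice of $K$. Also, $Z>0$ for $t=0$, and for large $s$ uniformly in $t$. If $Z$ had a zero, then at a zero with minimal $t$ we would have $Z_t\leq0$. In addition, $Z_s=0$ and $Z_{ss}\geq0$ there if $s>0$, while $Z_s\geq0$ if $s=0$. In both cases $PZ\leq0$, which is impossible. So $Z>0$, and we let $\delta\to0$.
\end{proof}

\begin{remark}
The power $\frac32$ in $B$ is the decay that \eqref{Eq:Decay} provides. The power $\frac7{16}$ has to exceed $\frac38$ for $B$ to be a supersolution, and has to be less than $\frac12$ for $\eta$ to decay.
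\end{remark}

\subsection{Proof of Theorem \ref{Thm:Pointwise}}
On any interval $[0,t_1]$ as in Proposition \ref{Prop:Pinching}, the function $m$ is decreasing. Hence $u(t,0)\geq u(0,0)>0$ and $\eta(t)\leq\eta(0)<10^{-4}$ there. By Lemma \ref{Lem:Cont}, the set of such $t_1$ is open and closed in $[0,T)$, so \eqref{Eq:Pinching} holds on all of $[0,T)$.

Since $m>0$ and $-\frac32\leq m'\leq-\frac12$, the time $T$ is finite. Lemma \ref{Lem:Riccati} gives $\|u(t)\|_{L^\infty}\lesssim1/m(t)$, so $m(t)\to0$ as $t\to T^-$ by Lemma \ref{Lem:Local}(i). It follows that $m(t)\simeq T-t$, and then \eqref{Eq:Pinching} yields
\[
	\eta(t)\lesssim(T-t)^{1/16},\qquad|m(t)-(T-t)|\leq5\int_t^T\eta(\tau)\,d\tau\lesssim(T-t)^{17/16}.
\]
Using Lemma \ref{Lem:Riccati} and $\|\partial_mU_m\|_{L^\infty}\lesssim m^{-2}$, we conclude that
\[
	\|u(t)-U_{T-t}\|_{L^\infty}\lesssim\frac{\eta(t)}{m(t)}+\frac{|m(t)-(T-t)|}{(T-t)^2}\lesssim(T-t)^{-15/16},
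\]
as claimed. \qed

\section{Upgrade to Sobolev norms}\label{Sec:Upgrade}
\noindent It remains to pass from uniform convergence to convergence in $H^k$. This is easy because the right-hand side of \eqref{Eq:Linfty} is integrable in time.

\begin{proposition}\label{Prop:Upgrade}
Let $u$ be as in Lemma \ref{Lem:Local}, with $T<\infty$, and assume \eqref{Eq:Linfty}. Then the function $\varphi$ defined by \eqref{Eq:Decomp} satisfies \eqref{Eq:Rate} for every $k\in\N_0$.
\end{proposition}

\begin{proof}
Let $f:=u-u_T$ and $h:=\nabla\Delta^{-1}f$. Then
\[
	f_t=\Delta f+\nabla\cdot(f\nabla v)+\nabla\cdot(u_Th),
\]
and $|h|\leq\frac13|x|\,\|f\|_{L^\infty}$ by \eqref{Def:w} and \eqref{Eq:uw}. We multiply by $f$, integrate by parts, and use $\Delta v=f+u_T$ and $\nabla\cdot h=f$. This gives
\begin{align*}
	\frac12\frac d{dt}\|f\|_{L^2}^2&=-\|\nabla f\|_{L^2}^2+\int_{\R^3}\Big(\frac12f^3+\frac32u_Tf^2+f\,h\cdot\nabla u_T\Big)dx\\
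	&\leq\frac32\|f\|_{L^\infty}\|f\|_{L^2}\Big(\|f\|_{L^2}+\|u_T\|_{L^2}+\big\||x|\nabla u_T\big\|_{L^2}\Big).
\end{align*}
Since $U$ and $|x|\nabla U$ belong to $L^2$, the last two norms are constant multiples of $(T-t)^{-1/4}$. By \eqref{Eq:Linfty}, the function $y:=(1+\|f\|_{L^2}^2)^{1/2}$ therefore satisfies
\[
	y'\lesssim(T-t)^{-15/16}\,y+(T-t)^{-19/16}.
\]
The coefficient of $y$ is integrable on $[0,T)$, so Gronwall's lemma gives $y\lesssim(T-t)^{-3/16}$. Hence
\begin{equation}\label{Eq:L2}
	\|\varphi(t)\|_{L^2}=(T-t)^{1/4}\|f(t)\|_{L^2}\lesssim(T-t)^{1/16}.
\end{equation}

Now let $t$ be so close to $T$ that $\|\varphi(t)\|_{L^2}\leq1$, and put $t':=t+t_*(T-t)$. The rescaled solution
\[
	\tilde u(\tau,\xi):=(T-t)\,u\big(t+(T-t)\tau,\sqrt{T-t}\,\xi\big)
\]
has initial datum $U+\varphi(t)$. Since $T-t'=(1-t_*)(T-t)$, we have
\[
	\tilde u(t_*,\xi)-U_{1-t_*}(\xi)=\frac1{1-t_*}\,\varphi\Big(t',\frac{\xi}{\sqrt{1-t_*}}\Big).
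\]
Lemma \ref{Lem:Local}(ii) and \eqref{Eq:L2} give $\|\varphi(t')\|_{H^k}\lesssim\|\varphi(t)\|_{L^2}\lesssim(T-t')^{1/16}$. Every $t'<T$ close enough to $T$ arises in this way, which proves \eqref{Eq:Rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $\varepsilon\leq1$, and let $u$ be the maximal solution with datum $U+\varphi_0$. By Lemma \ref{Lem:Local}, it is smooth on $[0,T)\times\R^3$, with $T>t_*$ and $\|u(t_*)-U_{1-t_*}\|_{H^4}\leq C_4\varepsilon$. The function $U_{1-t_*}$ is positive and has zero defect. If $\varepsilon$ is small enough, Lemma \ref{Lem:Cont} therefore gives $u(t_*,0)>0$ and $\eta(t_*)<10^{-4}$. We apply Theorem \ref{Thm:Pointwise} and Proposition \ref{Prop:Upgrade} to $u(t_*+\cdot)$, and obtain $T<\infty$ and \eqref{Eq:Rate}. Finally, \eqref{Eq:Linfty} shows that $(T-t)u(t,0)\to U(0)=6$, so $u$ blows up at the origin.
\end{proof}

\appendix

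\section{Local well-posedness}\label{Sec:App}

\begin{proof}[Proof of Lemma \ref{Lem:Local}]
We use the classical mild solution method. Let $Q(f,g):=\nabla\cdot(f\,\nabla\Delta^{-1}g)$. The H\"older and Hardy-Littlewood-Sobolev inequalities give
\[
	\|f\,\nabla\Delta^{-1}g\|_{L^{3/2}}\leq\|f\|_{L^2}\|\nabla\Delta^{-1}g\|_{L^6}\lesssim\|f\|_{L^2}\|g\|_{L^2}.
\]
By the Leibniz rule and the embedding $L^{3/2}\hookrightarrow H^{-1/2}$, we get $\|Q(f,g)\|_{H^{a-3/2}}\lesssim\|f\|_{H^a}\|g\|_{H^a}$ for $a\in\N_0$. Complex interpolation of bilinear maps \cite[Theorem 4.4.1]{BL76} extends this bound to all $a\geq0$. Hence
\begin{equation}\label{Eq:Bilinear}
	\|e^{t\Delta}Q(f,g)\|_{H^{a+1/4}}\leq C(a)\,t^{-7/8}\|f\|_{H^a}\|g\|_{H^a},\qquad0<t\leq1,\quad a\geq0 .
\end{equation}

Let $\|u_0\|_{L^2}\leq R$. By \eqref{Eq:Bilinear} with $a=0$, there is a time $\tau_R\in(0,\frac12]$, depending only on $R$, such that the right-hand side of
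\begin{equation}\label{Eq:Duhamel}
	u(t)=e^{t\Delta}u_0+\int_0^te^{(t-\tau)\Delta}Q(u(\tau),u(\tau))\,d\tau
\end{equation}
is a contraction with constant $\frac12$ on the ball of radius $2R$ in $C([0,\tau_R],L^2)$. The same estimate gives uniqueness among solutions that are continuous in $L^2$, so radial data have radial solutions. If $u_0\in\Hr$, then \eqref{Eq:Bilinear} and \eqref{Eq:Duhamel} show successively that $u\in C([0,\tau_R],H^{j/4})$ for $j=1,2,\dots$, and smoothness in $t$ follows from the equation.

Iterating the construction gives the maximal solution, and $T<\infty$ forces $\|u(t)\|_{L^2}\to\infty$. This implies (i), because
\[
	\frac d{dt}\|u\|_{L^2}^2=-2\|\nabla u\|_{L^2}^2+\int_{\R^3}u^3\,dx\leq\|u\|_{L^\infty}\|u\|_{L^2}^2 .
\]

For (ii), take $R:=\|U\|_{L^2}+1$ and $t_*:=\tau_R$. The solution with datum $U$ is $\bar u(t):=U_{1-t}$. Put $\sigma_j:=(1-2^{-j})t_*$. We claim that there are constants $M_j$, independent of $u_0$, such that
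\[
	\|u(t)\|_{H^{j/4}}+\|\bar u(t)\|_{H^{j/4}}\leq M_j,\qquad\|u(t)-\bar u(t)\|_{H^{j/4}}\leq M_j\|u_0-U\|_{L^2}\qquad\text{for }t\in[\sigma_j,t_*].
\]
It suffices to prove the second bound, which implies the first after enlarging $M_j$. For $j=0$ it follows from the contraction property. Assume the claim for $j$, and start \eqref{Eq:Duhamel} at time $\sigma_j$. Since $Q(u,u)-Q(\bar u,\bar u)=Q(u-\bar u,u)+Q(\bar u,u-\bar u)$, the estimate \eqref{Eq:Bilinear} gives, for $t\in[\sigma_{j+1},t_*]$,
\[
	\|u(t)-\bar u(t)\|_{H^{(j+1)/4}}\lesssim\big((\sigma_{j+1}-\sigma_j)^{-1/8}+M_j\big)\sup_{[\sigma_j,t_*]}\|u-\bar u\|_{H^{j/4}} .
\]
This proves the claim for $j+1$. Taking $j=4k$ and $t=t_*$ yields (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL76}
J.~Bergh and J.~L\"ofstr\"om.
\emph{Interpolation Spaces. An Introduction}.
Springer, 1976.

\bibitem{BCKSV99}
M.~P. Brenner, P.~Constantin, L.~P. Kadanoff, A.~Schenkel, and S.~C. Venkataramani.
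Diffusion, attraction and collapse.
\emph{Nonlinearity}, 12:1071--1098, 1999.

\bibitem{CS26}
L.~D. Chabi and Ph.~Souplet.
Sharp macroscopic blow-up behavior for the parabolic-elliptic Keller-Segel system in dimensions $n\ge3$.
arXiv:2601.14469, 2026.

\bibitem{CZ24}
C.~Collot and K.~Zhang.
On the stability of Type I self-similar blowups for the Keller-Segel system in three dimensions and higher.
arXiv:2406.11358, 2024.

\bibitem{FM85}
A.~Friedman and B.~McLeod.
Blow-up of positive solutions of semilinear heat equations.
\emph{Indiana Univ. Math. J.}, 34:425--447, 1985.

\bibitem{GMS11}
Y.~Giga, N.~Mizoguchi, and T.~Senba.
Asymptotic behavior of type I blowup solutions to a parabolic-elliptic system of drift-diffusion type.
\emph{Arch. Ration. Mech. Anal.}, 201:549--573, 2011.

\bibitem{GS24}
I.~Glogi\'c and B.~Sch\"orkhuber.
Stable singularity formation for the Keller-Segel system in three dimensions.
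\emph{Arch. Ration. Mech. Anal.}, 248, 2024. arXiv:2209.11206.

\bibitem{GP04}
I.~A. Guerra and M.~A. Peletier.
Self-similar blow-up for a diffusion-attraction problem.
\emph{Nonlinearity}, 17:2137--2162, 2004.

\bibitem{Ham82}
R.~S. Hamilton.
Three-manifolds with positive Ricci curvature.
\emph{J. Differential Geom.}, 17:255--306, 1982.

\bibitem{Hui84}
G.~Huisken.
Flow by mean curvature of convex surfaces into spheres.
\emph{J. Differential Geom.}, 20:237--266, 1984.

\bibitem{JL92}
W.~J\"ager and S.~Luckhaus.
On explosions of solutions to a system of partial differential equations modelling chemotaxis.
\emph{Trans. Amer. Math. Soc.}, 329:819--824, 1992.

\bibitem{KS70}
E.~F. Keller and L.~A. Segel.
Initiation of slime mold aggregation viewed as an instability.
\emph{J. Theoret. Biol.}, 26:399--415, 1970.

\bibitem{LSZ26}
T.~Li, Y.~Sun, and K.~Zhang.
Nonradial stability of an infinite family of self-similar blow-up profiles for the three-dimensional Keller--Segel equation.
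arXiv:2609.06479, 2026.

\bibitem{LZ25}
Z.~Li and T.~Zhou.
Nonradial stability of self-similar blowup to Keller-Segel equation in three dimensions.
arXiv:2501.07073, 2025.

\bibitem{SW19}
Ph.~Souplet and M.~Winkler.
Blow-up profiles for the parabolic-elliptic Keller-Segel system in dimensions $n\ge3$.
\emph{Comm. Math. Phys.}, 367:665--681, 2019. arXiv:1802.03093.

\end{thebibliography}

\end{document}
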